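\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\title{Degrees and equations of varieties not covered by lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $n$-dimensional non-degenerate variety in $\PP^N$ which is
cut out by quadrics and is not covered by lines has degree at least
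$\frac{2^n}{n+1}\bigl(N+1-\binom{n+1}{2}\bigr)$, provided that $N$ exceeds an
explicit function of $n$. This bound is sharp in every dimension. We also show
that if a variety of degree $d$ is cut out by equations of degree at most $k$,
then the lines through its general point sweep out a cone of codimension at
most $(k-1)\log_k d$ in the variety. We apply these results to quadrics through
canonical and anticanonical models.
\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible non-degenerate complex variety $X\subset\PP^N$ of
dimension $n\ge1$, codimension $e\ge1$ and degree $d$, with arbitrary
singularities. The lines on $X$ through a general point $x$ sweep out a cone
$C_x$, where $C_x=\{x\}$ if there are no such lines. We put
\[
\lambda(X)=n-\dim C_x .
\]
Thus $1\le\lambda(X)\le n$, and $\lambda(X)=n$ if and only if $X$ is not
covered by lines. We say that $X$ is \emph{isolated} by a collection of
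hypersurfaces if it is an irreducible component of their set-theoretic
intersection.

Varieties of small degree tend to contain many lines. We study the problem of
making this precise when the degrees of the equations are given.
Theorem~\ref{A} shows that complete intersections are extremal.
Theorem~\ref{B} takes the codimension into account. For quadrics and large
codimension it gives the sharp answer in every dimension.
Proposition~\ref{C} applies these bounds to canonical and anticanonical models.

The rest of the introduction reviews the known bounds and states the new ones.
The tools that we take from the literature are collected in \S\,2.
Theorem~\ref{A} is proved in \S\,3 and Theorem~\ref{B} in \S\,4. Examples and
applications are given in \S\,5.

One always has $d\ge e+1$, and the varieties with $d=e+1$ are classified
(see~\cite{EH}). For surfaces, the threshold for being covered by lines was
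found by Horowitz~\cite{Ho} and Reid~\cite{R1}.

\begin{theorem}\label{surf}
If $n=2$ and $d<\frac43N-3$, then $X$ is covered by lines.
\end{theorem}

The next step was made by Knutsen, Novelli and Sarti~\cite{KNS}, who used the
version of the Minimal Model Program developed in~\cite{Me}.

\begin{theorem}\label{three}
If $n\ge3$ and $d<2e-4$, then either $X$ is covered by lines or
$(n,d,N)=(3,27,19)$.
\end{theorem}

This bound is optimal for $n=3$. For $n\ge4$ it is obtained by taking linear
sections, and the authors of~\cite{KNS} expect it to be far from sharp. The
slopes in Theorems~\ref{surf} and~\ref{three} are attained by conic bundles and
by $\PP^2\times\PP^1$ with the polarization $\OO(2,b)$, and these examples are
intersections of quadrics.

The equations of $X$ enter in two known ways. First, if $X$ is smooth and is a
scheme-theoretic intersection of hypersurfaces of degrees
$d_1\ge d_2\ge\cdots$, then a count of conditions gives
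\begin{equation}\label{classical}
\lambda(X)\le(d_1-1)+\dots+(d_e-1)
\end{equation}
(see~\cite{IR}). This says nothing when $e\ge n$. Second, there is the following
result of Ito and Miura~\cite{IM}.

\begin{theorem}\label{IM}
Suppose that $X$ is cut out scheme-theoretically near a point $x$ by
hypersurfaces of degree at most $k$, and that no line on $X$ passes through $x$.
Then the Seshadri constant of $\OO_X(1)$ at $x$ is at least $\frac{k}{k-1}$.
In particular, $d\ge\bigl(\frac{k}{k-1}\bigr)^n$.
\end{theorem}

Our main results are the next two theorems.

\begin{theorem}\label{A}
Suppose that $X$ is isolated by hypersurfaces of degrees
$d_1\ge\dots\ge d_s\ge2$, and put $\lambda=\lambda(X)$.

{\rm1)} If $d\le d_1\cdots d_c$ for some $c\le s$, then
$\lambda\le(d_1-1)+\dots+(d_c-1)$. If the first inequality is strict, then so is
the second.

{\rm2)} If $d_1\le k$, then $d\ge k^{\lambda/(k-1)}$.
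\end{theorem}

\begin{theorem}\label{B}
Suppose that $X$ is isolated by hypersurfaces of degree at most $k$, and put
$\lambda=\lambda(X)$. If $e\ge\binom{37\lambda}{\lambda}$, then
\begin{equation}\label{main}
e\le\binom{\lambda+1}{2}+(\lambda+1)\Bigl(\frac{d}{k^{\lambda/(k-1)}}-1\Bigr).
\end{equation}
For arbitrary $e$, the same inequality holds with the coefficient $\lambda+1$
of the last bracket replaced by $3(\lambda+1)$.
\end{theorem}

For $k=2$, equality holds in \eqref{main} for some $X$ whenever
$1\le\lambda\le n$ and $2^\lambda$ divides $d$ (see Example~\ref{ver}). The case
$k=2$, $\lambda=n$ reads as follows.

\begin{corollary}\label{quad}
Suppose that $X$ is isolated by quadrics, $X$ is not covered by lines, and
$e\ge\binom{37n}{n}$. Then
\begin{equation}\label{quadbound}
d\ge\frac{2^n}{n+1}\Bigl(N+1-\binom{n+1}{2}\Bigr).
\end{equation}
Equality holds for the second Veronese image of any $n$-dimensional rational
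normal scroll.
\end{corollary}

For $n=2$ the slope in \eqref{quadbound} is that of Theorem~\ref{surf}. For
$n=3$ the inequality \eqref{quadbound} is exactly the bound $d\ge2e-4$ of
Theorem~\ref{three}. For $n=4,5,6,\dots$ it replaces the slope $2$ by
$\frac{16}{5},\frac{16}{3},\frac{64}{7},\dots$.

\begin{remark}
Theorem~\ref{A} replaces the codimension $e$ in \eqref{classical} by a number
$c$ that grows only logarithmically with $d$. It also replaces the base
$\frac{k}{k-1}$ in Theorem~\ref{IM} by $k^{1/(k-1)}$, which is larger for
$k\ge3$. Complete intersections show that part~1) is sharp, and that part~2) is
sharp when $k-1$ divides $\lambda$ (see Example~\ref{ci}). The statement
resembles the Cayley--Bacharach conjectures of~\cite{EGH}, but we do not use
them.
\end{remark}

\begin{remark}
Some hypothesis on the equations is needed in Corollary~\ref{quad}, because
without it the slope can be less than $n$ (see Example~\ref{prod}). Some
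hypothesis on $e$ is needed when $n=3$ (see Example~\ref{v3}). We do not know
whether \eqref{quadbound} holds for all $e$ when $n\ge4$. For $k\ge3$ we
determine only the exponential growth rate of the optimal slope, and not the
slope itself.
\end{remark}

By the Noether--Enriques--Petri theorem, a canonical curve of genus at least $4$
is an intersection of quadrics unless it is trigonal or a plane quintic.
Reid~\cite{R2} proposed a numerical counterpart for surfaces: a canonical
surface with $K^2<4p_g-12$ should not be isolated by quadrics. To pose this
problem in dimension $n\ge2$, consider all smooth $n$-folds whose canonical
class is very ample and whose canonical image is isolated by quadrics. Let
$\rho_n$ be the lower limit of $K^n/p_g$ for these varieties as $p_g\to\infty$.
The Castelnuovo bound of Harris~\cite{Ha} gives $\rho_n\ge n+1$. We show that
the true growth is exponential.

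\begin{proposition}\label{C}
{\rm1)} Suppose that $X$ is either non-uniruled or an anticanonically embedded
Fano variety with canonical Gorenstein singularities. Suppose also that either
$d<2^n$, or $e\ge\binom{37n}{n}$ and \eqref{quadbound} fails. Then there is an
irreducible variety $Y\supset X$ of dimension greater than $n$ that lies on
every quadric through $X$.

{\rm2)} We have $\frac{2^n}{n+1}\le\rho_n\le2^n$. In particular,
$\rho_n^{1/n}\to2$ as $n\to\infty$.
\end{proposition}

The lower bound in part~2) exceeds $n+1$ for $n\ge6$. It gives nothing new
about Reid's conjecture for surfaces.

The proofs use truncated equations, as in~\cite{IM}, and the infinitesimal
Newton--Okounkov body of $X$ at a general point. The simplices contained in such
bodies and their Borel-fixed shape were studied by K\"uronya and
Lozovanu~\cite{KL} and by Fulger and Lozovanu~\cite{FL}. The related bound for
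the volume by a product of successive minima is due to Ambro and Ito~\cite{AI}.
We prove the special cases of these facts that we need. There are two new
ingredients. The first is the subadditivity of the number of conditions imposed
on a line by contact with $X$ (Lemma~\ref{subadd}). The second is a sharp
inequality between lattice points and volume (Corollary~\ref{lattice}), of the
kind considered in \cite{BHW} and~\cite{FrL}.

\section{Preliminaries}

Fix an affine chart $\CC^N\subset\PP^N$ that meets $X$, and let $I$ be the ideal
of $X$ in this chart. Let $x\in X$ be a general point. Choose affine coordinates
$(u,w)\in\CC^n\times\CC^e$ centred at $x$ such that the tangent space to $X$ at
$x$ is $T=\{w=0\}$. Near $x$ the variety $X$ is the graph $w=\varphi(u)$ of a
holomorphic map with $\varphi(u)=O(|u|^2)$.

Let $R_m$ be the space of restrictions to $X$ of polynomials of degree at most
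$m$. We regard its elements as power series in $u$. We have
\begin{equation}\label{hilb}
\dim R_1=N+1,\qquad \dim R_m=\frac{d}{n!}\,m^n+O(m^{n-1}).
\end{equation}
Let $F(m,l)$ be the space of homogeneous parts of degree $l$ of those elements
of $R_m$ that vanish at $x$ to order at least $l$. It is a space of forms of
degree $l$ on $T$. The space $F(1,1)$ contains all linear forms, and
\[
F(m,l)\subset F(m+1,l),\qquad F(m,l)\,F(m',l')\subset F(m+m',l+l').
\]

The spaces $F(1,l)$ are the fundamental forms of $X$. Their next property goes
back to \'E.~Cartan (see~\cite{GH}).

\begin{proposition}\label{cartan}
If $G\in F(1,l)$ and $l\ge1$, then $\partial G/\partial u_j\in F(1,l-1)$ for
every $j$.
\end{proposition}

\begin{proof}
For $a\in\CC^n$ near $0$, consider the subspace of $R_1$ formed by the functions
that vanish at $u=a$ to order at least $l$. Since $x$ is general, these
subspaces form a holomorphic vector bundle. Hence there is a holomorphic family
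$g_a\in R_1$ such that
\[
g_a(u)=G_a(u-a)+(\text{terms of degree greater than $l$ in $u-a$}),
\]
where $G_a$ is a form of degree $l$ and $G_0=G$. The derivative of $g_a$ with
respect to $a_j$ at $a=0$ lies in $R_1$. It equals $-\partial G/\partial u_j$
plus terms of degree at least $l$.
\end{proof}

We order the monomials of a given degree reverse lexicographically, with
$u_1>\dots>u_n$. In particular, a monomial in $u_1,\dots,u_i$ is greater than
any monomial of the same degree that involves one of $u_{i+1},\dots,u_n$. The
\emph{initial monomial} of a non-zero form is its greatest monomial. The next
result is Galligo's theorem, applied to the ideal generated by $W$.

\begin{theorem}[{\cite[\S\,15.9]{Ei}}]\label{galligo}
Let $W$ be a linear space of forms of the same degree on $\CC^n$, and let
$u_1,\dots,u_n$ be general linear coordinates. If $u_jM$ is the initial monomial
of an element of $W$ and $i<j$, then $u_iM$ is also the initial monomial of an
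element of $W$.
\end{theorem}

We also need Khovanskii's count of points in a semigroup and Whitney's
description of the tangent cone.

\begin{proposition}[{\cite[Proposition~2.1]{LM}}]\label{semigroup}
Let $\Sigma$ be the semigroup generated by finitely many elements
$(\alpha_i,m_i)\in\ZZ^n_{\ge0}\times\ZZ_{\ge1}$ that generate $\ZZ^{n+1}$ as a
group. Then
\[
\lim_{m\to\infty}\frac{\#\{\alpha:(\alpha,m)\in\Sigma\}}{m^n}
=\vol\conv\Bigl\{\frac{\alpha_i}{m_i}\Bigr\}.
\]
\end{proposition}

\begin{proposition}[\cite{Wh}]\label{whitney}
Let $A$ be a germ of a complex analytic set at $0\in\CC^n$. The limits of the
convergent sequences $v_l/t_l$, where $v_l\in A$ and $0\ne t_l\to0$, form an
algebraic cone of the same dimension as $A$.
\end{proposition}

\section{Proof of Theorem~\ref{A}}

For a smooth point $y\in X\cap\CC^N$ and an integer $j\ge0$, we put
\[
B_j(y)=\bigl\{v\in\CC^N: f(y+tv)\equiv0 \bmod t^{j+2}
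\text{ for all } f\in I\bigr\}.
\]
These algebraic cones form a decreasing chain, and $B_0(y)$ is the tangent space
at $y$. It suffices to impose the condition on generators of $I$. Hence, for
large $j$, the cone $B_j(y)$ consists of zero and the directions of the lines on
$X$ through $y$.

Let $h_j$ be the value of $n-\dim B_j(y)$ at a general point $y$. Then
\[
0=h_0\le h_1\le h_2\le\cdots,\qquad h_j=\lambda\quad\text{for } j\gg0 .
\]
We may assume that $\dim B_j(y)=n-h_j$ for all $j$ and all $y$ near $x$.

\begin{lemma}\label{subadd}
We have $h_{i+j}\le h_i+h_j$ for all $i,j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $h_i+h_j<n$. In the ring of holomorphic germs at a point of
$X$ near $x$, the ideal generated by $I$ is generated by the components of
$w-\varphi(u)$. Therefore the projection to $\CC^n$ identifies the cone
$B_j(u,\varphi(u))$ with
\[
B'_j(u)=\Bigl\{v\in\CC^n:\ \frac{d^2}{dt^2}\,\varphi(u+tv)\equiv0
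\bmod t^{j}\Bigr\}.
\]
Consider two germs of analytic sets at the origin of $\CC^n\times\CC^n$:
\[
Z=\{(u,v):v\in B'_j(u)\},\qquad Z'=\{(v,v):v\in B'_i(0)\}.
\]
Every fibre of $Z$ over $u$ is a cone of dimension $n-h_j$. Hence $Z$ has
dimension $2n-h_j$ at the origin. The germ $Z'$ has dimension $n-h_i$. Since
the ambient space is smooth, the germ
\[
A=\{v:\ v\in B'_i(0),\ v\in B'_j(v)\}\cong Z\cap Z'
\]
has dimension at least $n-h_i-h_j$. By Proposition~\ref{whitney}, it remains to
show that the tangent cone of $A$ is contained in $B'_{i+j}(0)$.

Let $z=\lim z_l$, where $t_lz_l\in A$ and $0\ne t_l\to0$. The maps
\[
g_l(t)=\frac{d^2}{dt^2}\,\varphi(tz_l)
\]
converge to $g(t)=\frac{d^2}{dt^2}\varphi(tz)$ uniformly on a small closed disc.
We have $z_l\in B'_i(0)$ and $z_l\in B'_j(t_lz_l)$. Thus $g_l$ vanishes to order
at least $i$ at $t=0$ and to order at least $j$ at $t=t_l$. The holomorphic maps
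$g_l(t)/\bigl(t^i(t-t_l)^j\bigr)$ converge uniformly on the boundary of the
disc, and hence on the whole disc. Therefore $g$ is divisible by $t^{i+j}$, that
is, $z\in B'_{i+j}(0)$.
\end{proof}

For $f\in I$ we write $f=f_1+f_2+\cdots$, where $f_l$ is homogeneous of degree
$l$ in $(u,w)$. The cone $B_j(x)$ is the set of common zeros on $T$ of the forms
$f_2,\dots,f_{j+1}$ for all $f\in I$. For a real number $a$ we put
$a_+=\max\{a,0\}$.

\begin{lemma}\label{count}
We have $h_j\ge\lambda-\sum_{i=1}^s(d_i-1-j)_+$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $f^{(1)},\dots,f^{(s)}$ be the affine equations of the hypersurfaces that
isolate $X$. Intersect $B_j(x)$ with the zero sets of the forms $f^{(i)}_l$ for
all $i$ and all $l$ with $j+2\le l\le d_i$. We obtain a cone of dimension at
least $n-h_j-\sum(d_i-1-j)_+$. Every line through $x$ with direction in this cone
lies on all $s$ hypersurfaces. Since $x$ is general, $X$ is the only component
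of their intersection that passes through $x$. Hence the line lies on $X$, and
the dimension of the cone is at most $n-\lambda$.
\end{proof}

From now on $u_1,\dots,u_n$ are general linear coordinates on $T$. For a
non-zero power series $g(u)$, let $\val(g)\in\ZZ^n_{\ge0}$ be the exponent of
the initial monomial of its lowest homogeneous part. Put
$\Gamma_m=\val(R_m\setminus\{0\})$. Then
\[
\#\Gamma_m=\dim R_m,\qquad \Gamma_m+\Gamma_{m'}\subset\Gamma_{m+m'} .
\]
The set $\Gamma_1$ contains $0$ and the standard basis vectors
$\eps_1,\dots,\eps_n$. Let $\Delta\subset\RR^n$ be the closed convex hull of the
union of the sets $\frac1m\Gamma_m$, $m\ge1$. We apply
Proposition~\ref{semigroup} to finite collections of pairs $(\alpha,m)$ with
$\alpha\in\Gamma_m$ that include all $(\eps_i,1)$ and $(0,1)$. Together with
\eqref{hilb}, this gives
\begin{equation}\label{volume}
n!\,\vol(\Delta)\le d .
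\end{equation}

\begin{lemma}\label{axes}
If $j\ge1$ and $1\le i\le h_j$, then $\bigl(1+\frac1j\bigr)\eps_i\in\Delta$.
\end{lemma}

\begin{proof}
Let $f\in I$ and $1\le l\le j$. On $X$ we have
\[
f_1+\dots+f_l=-(f_{l+1}+f_{l+2}+\cdots).
\]
Hence $f_{l+1}|_T\in F(l,l+1)$. Put $q=j!$ and $F=F\bigl(qj,\,q(j+1)\bigr)$.
Since $\frac{l}{l+1}\le\frac{j}{j+1}$, the power of $f_{l+1}|_T$ with exponent
$q(j+1)/(l+1)$ lies in $F$. Thus the common zeros of $F$ are contained in
$B_j(x)$.

The coordinates are general and $\dim B_j(x)\le n-i$. Therefore the subspace
$T_i=\{u_{i+1}=\dots=u_n=0\}$ meets $B_j(x)$ only at the origin. It follows that
$\CC[u_1,\dots,u_i]$ is a finite module over the subalgebra generated by
$F|_{T_i}$. Suppose that this module is generated in degrees at most $b$. Then,
for every $p\ge1$, each form of degree $b+pq(j+1)$ on $T_i$ is a sum of products
of a form of degree $b$ and $p$ elements of $F|_{T_i}$. In particular, the space
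\[
F\bigl(b+pqj,\ b+pq(j+1)\bigr)
\]
contains a form whose restriction to $T_i$ is $u_i^{b+pq(j+1)}$. This power of
$u_i$ is the initial monomial of the form. Hence
\[
\frac{b+pq(j+1)}{b+pqj}\,\eps_i\in\Delta ,
\]
and we let $p$ tend to infinity.
\end{proof}

Put $a_i=1+\frac1j$ if $h_{j-1}<i\le h_j$, and $a_i=1$ if $\lambda<i\le n$. Let
\[
\delta=a_1\cdots a_n=\prod_{j\ge1}\Bigl(1+\frac1j\Bigr)^{h_j-h_{j-1}} .
\]
By Lemma~\ref{axes}, the body $\Delta$ contains the simplex with vertices
$0,a_1\eps_1,\dots,a_n\eps_n$. Hence \eqref{volume} gives
\begin{equation}\label{ddelta}
d\ge\delta .
\end{equation}

Lemma~\ref{count} with $j=0$ shows that $\lambda\le\sum_{i=1}^s(d_i-1)$. Thus
there are an index $p\le s$ and real numbers $\mu_1,\dots,\mu_p$ such that
\begin{equation}\label{mu}
\lambda=\sum_{i=1}^p\mu_i(d_i-1),\qquad
\mu_1=\dots=\mu_{p-1}=1,\quad 0<\mu_p\le1 .
\end{equation}

\begin{lemma}\label{delta}
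We have $\delta\ge d_1^{\mu_1}\cdots d_p^{\mu_p}$.
\end{lemma}

\begin{proof}
Put
\[
g_j=\sum_{i=1}^p\mu_i\min\{j,d_i-1\},\qquad \mu=\sum_{i=1}^p\mu_i,\qquad
L=d_p-1 .
\]
Then $g_j=\mu j$ for $j\le L$, and $g_j=\lambda=h_j$ for $j\gg0$. If $j\ge L$,
then $(d_i-1-j)_+=0$ for all $i\ge p$, and Lemma~\ref{count} becomes
\begin{equation}\label{tail}
h_j\ge g_j\qquad(j\ge L).
\end{equation}

Put $H_l=h_1+\dots+h_l$. Adding the inequalities $h_{l+1}\le h_i+h_{l+1-i}$ of
Lemma~\ref{subadd} for $i=1,\dots,l$, we get $lh_{l+1}\le2H_l$. This has two
consequences. First, $lH_{l+1}\le(l+2)H_l$, so the sequence
$H_l/\binom{l+1}{2}$ is non-increasing. Second, $2H_L\ge(L+1)h_L$. Hence for
$1\le l\le L$ we have
\[
\frac{H_l}{\binom{l+1}{2}}\ge\frac{H_L}{\binom{L+1}{2}}\ge\frac{h_L}{L}\ge\mu .
\]
Together with \eqref{tail}, this shows that all the partial sums
$E_l=\sum_{j=1}^l(h_j-g_j)$ are non-negative.

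Put $\theta_j=\log(1+\frac1j)$. The numbers $\theta'_j=\theta_j-\theta_{j+1}$
are positive and decreasing. We have
\[
\log\delta=\sum_{j\ge1}(h_j-h_{j-1})\theta_j,\qquad
\sum_{i=1}^p\mu_i\log d_i=\sum_{j\ge1}(g_j-g_{j-1})\theta_j .
\]
Summing by parts twice, we obtain for large $J$
\[
\log\delta-\sum_{i=1}^p\mu_i\log d_i=\sum_{j=1}^J(h_j-g_j)\theta'_j
=\sum_{l=1}^{J-1}E_l(\theta'_l-\theta'_{l+1})+E_J\theta'_J\ge0 .
\qedhere
\]
\end{proof}

Suppose that $\lambda\ge(d_1-1)+\dots+(d_c-1)$. Then $p\ge c$ and
$\mu_1=\dots=\mu_c=1$ in \eqref{mu}, so $d\ge d_1\cdots d_c$ by \eqref{ddelta}
and Lemma~\ref{delta}. If the inequality for $\lambda$ is strict, then $p>c$ and
$d>d_1\cdots d_c$. This gives part~1) of the theorem.

The function $\frac{\log a}{a-1}$ decreases for $a>1$. Hence, if $d_1\le k$, then
\eqref{mu} and Lemma~\ref{delta} give
\begin{equation}\label{deltak}
\delta\ge k^{\lambda/(k-1)} .
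\end{equation}
Part~2) follows from \eqref{ddelta} and \eqref{deltak}. This completes the proof
of Theorem~\ref{A}.

\section{Proof of Theorem~\ref{B}}

The set $\Gamma_1$ consists of $N+1$ lattice points of $\Delta$. We first bound
the size of such sets in terms of volume, and then return to $X$.

For $p\in\RR^n_{\ge0}$ put $|p|=p_1+\dots+p_n$. Let $Q_n\subset\RR^n_{\ge0}$ be
the simplex $|p|\le2$. It contains $\binom{n+2}{2}$ lattice points. In every
dimension $n$ we denote by $\nu$ the Lebesgue measure multiplied by $n!/2^n$, so
that $\nu(Q_n)=1$.

A \emph{move} replaces a point $p\in\ZZ^n_{\ge0}$ with $p_j>0$ either by
$p-\eps_j$ or by $p-\eps_j+\eps_i$ for some $i<j$. We call a finite set
$S\subset\ZZ^n_{\ge0}$ \emph{stable} if it contains $Q_n\cap\ZZ^n$ and is closed
under moves. A point $p\in S$ is \emph{outer} if $|p|\ge3$. For a stable set $S$
we use the following notation:
\begin{itemize}
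\item $t(S)=\#S-\binom{n+2}{2}$ is the number of outer points;
\item $\omega(S)=\nu(\conv S)-1$ is the measure of $\conv S\setminus Q_n$;
\item $r(S)$ is the largest $j$ such that $p_j+\dots+p_n\ge2$ for some outer
point $p\in S$, and $r(S)=0$ if there are no outer points;
\item $S'=\{y\in\ZZ^{n-1}:(0,y)\in S\}$.
\end{itemize}
The set $S'$ is stable, and it is the image of $S$ under the projection that
forgets the first coordinate. For the one-point set in $\ZZ^0$ we put
$t=\omega=0$.

If $S$ contains a point $p$ with $|p|\ge a$, where $a$ is a positive integer,
then $a\eps_1\in S$. In this case $\conv S$ contains the cone over $\conv S'$
with apex $a\eps_1$, and so
\begin{equation}\label{cone}
1+\omega(S)\ge\frac a2\,\bigl(1+\omega(S')\bigr).
\end{equation}

The first lemma is a toric form of the Chow semistability of the Veronese
variety.

\begin{lemma}\label{veronese}
Let $m\ge1$, and let $\psi$ be a continuous concave function on $Q_m$. Then
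\[
\sum_{y\in Q_m\cap\ZZ^m}\psi(y)\le\binom{m+2}{2}\int_{Q_m}\psi\,d\nu .
\]
\end{lemma}

\begin{proof}
The lattice points of $Q_m$ are its vertices and the midpoints of its edges.
Averaging $\psi$ over the affine symmetries of $Q_m$ changes neither side of the
inequality. Thus we may assume that $\psi$ takes the value $\alpha$ at all the
vertices and the value $\beta\ge\alpha$ at all the midpoints. The left-hand side
is then
\[
\binom{m+2}{2}\Bigl(\beta-\frac{2(\beta-\alpha)}{m+2}\Bigr).
\]
The simplex $Q_m$ is subdivided into the convex hull of the midpoints and $m+1$
corner simplices of measure $2^{-m}$. On the first part we have $\psi\ge\beta$.
On each corner the mean value of $\psi$ is at least
$\beta-\frac{\beta-\alpha}{m+1}$. Hence
$\int\psi\,d\nu\ge\beta-2^{-m}(\beta-\alpha)$. It remains to note that
$2^{-m}\le\frac{2}{m+2}$.
\end{proof}

The next two statements are proved by a joint induction on the dimension.

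\begin{lemma}\label{chain}
Let $m\ge1$. Suppose that $t(S)\le(l+1)\omega(S)+t(S')$ for every stable set
$S\subset\ZZ^l$ with $1\le l\le m$. Then every stable set $D\subset\ZZ^m$
satisfies
\[
t(D)\le\min\Bigl\{3,\frac{r(D)+1}{2}\Bigr\}\,(m+1)\,\omega(D).
\]
\end{lemma}

\begin{proof}
Put $r=r(D)$. Let $D_j$ be the set of points of $D$ whose first $j-1$
coordinates vanish, regarded as a stable set in the lattice with basis
$\eps_j,\dots,\eps_m$. Put $t_j=t(D_j)$ and $\omega_j=\omega(D_j)$. The
hypothesis and the definition of $r$ give
\begin{equation}\label{step}
t_j\le(m+1)\omega_j+t_{j+1},\qquad t_{r+1}=0 .
\end{equation}
This proves the lemma for $r\le1$, so we assume that $r\ge2$.

If $t_j=0$, then $\omega_j=\omega_{j+1}=0$. If $t_j>0$, then \eqref{cone} with
$a=3$ gives
\begin{equation}\label{growth}
\omega_j\ge\tfrac32\,\omega_{j+1}+\tfrac12 .
\end{equation}
In both cases $\omega_{j+1}\le\frac23\omega_j$. We claim that
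\begin{equation}\label{last}
t_r\le\tfrac12(m+1)\,\omega_{r-1}.
\end{equation}
To prove this we may assume that $t_r>0$. Then $t_{r-1}>0$, and \eqref{growth}
holds for $j=r-1$. Since $t_r\le(m+1)\omega_r$ by \eqref{step}, the claim holds
whenever $\omega_{r-1}\ge2\omega_r$. There are three cases.

1) The set $D_r$ contains a point $p$ with $|p|\ge4$. Then \eqref{cone} for
$D_{r-1}$ with $a=4$ gives $\omega_{r-1}\ge2\omega_r$.

2) We have $\omega_r\le1$. Then \eqref{growth} gives
$\omega_{r-1}\ge2\omega_r$.

3) We have $\omega_r>1$, and $|p|=3$ for every outer point $p\in D_r$. By the
definition of $r$, such a point has the form $2\eps_r+\eps_j$. Hence $t_r\le m$,
while $\omega_{r-1}>2$ by \eqref{growth}.

Thus \eqref{last} holds. Combining it with \eqref{step}, we obtain
\[
\frac{t_1}{m+1}\le\omega_1+\dots+\omega_{r-1}+\tfrac12\omega_{r-1}
\le\Bigl(3-\tfrac32\bigl(\tfrac23\bigr)^{r-2}\Bigr)\omega_1 .
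\]
The coefficient of $\omega_1$ is always less than $3$. It equals $\frac32$, $2$
and $\frac73$ for $r=2$, $3$ and $4$ respectively. Hence it never exceeds
$\frac{r+1}{2}$.
\end{proof}

\begin{proposition}\label{induction}
Let $n\ge1$ and let $S\subset\ZZ^n$ be a stable set. Put $K=\conv S$ and
$K^+=\{p\in K: p_2+\dots+p_n>2\}$. Then
\[
t(S)\le(n+1)\,\omega(S)+t(S')-\nu(K^+).
\]
\end{proposition}

\begin{proof}
If $n=1$, then $K^+$ is empty and $t(S)=2\omega(S)$. Let $n=m+1\ge2$. By
induction, the conclusion of Lemma~\ref{chain} holds in dimension $m$.

Put $P=\conv S'$. There is a continuous concave function $\psi\ge0$ on $P$ such
that
\[
K=\{(a,y): y\in P,\ 0\le a\le\psi(y)\}.
\]
The part of $K$ over a measurable set $A\subset P$ has measure
$\frac n2\int_A\psi\,d\nu$. For $y\in S'$ let $\eta(y)$ be the largest $a$ such
that $(a,y)\in S$. Then $0\le\eta(y)\le\psi(y)$, the function $\eta$ does not
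decrease under moves, and
\begin{equation}\label{sum}
\#S=\#S'+\sum_{y\in S'}\eta(y).
\end{equation}
Since $\binom{m+2}{2}=(n+1)\frac n2$, Lemma~\ref{veronese} gives
\begin{equation}\label{inner}
\sum_{y\in S',\ |y|\le2}\eta(y)\le(n+1)\,\nu(K\setminus K^+).
\end{equation}

We now estimate the contribution of the outer points of $S'$. For an integer
$l\ge1$, let $D^l$ be the union of $Q_m\cap\ZZ^m$ and the set of outer points
$y\in S'$ with $\eta(y)\ge l$. The sets $D^1\supset D^2\supset\cdots$ are stable.

We triangulate $\conv D^1$ as follows. Start with the single simplex $Q_m$, and
add the outer points of $D^1$ one at a time in order of non-increasing $\eta$.
If the new point lies in the current polytope, do nothing. Otherwise add the
cones from this point over all boundary simplices visible from it. Every
polytope $\conv D^l$ occurs at some stage of this process. The vertices of the
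simplices contained in it are among $0,2\eps_1,\dots,2\eps_m$ and the outer
points of $D^l$.

Let $\tau\ne Q_m$ be an $m$-dimensional simplex of the triangulation, and suppose
that $\tau\subset\conv D^l$. Then $D^l$ has outer points. The point $0$ and the
points $2\eps_j$ with $j\le r(D^l)$ are obtained by moves from an outer point of
$D^l$. Hence $\eta\ge l$ at all of them. It follows that at most $m-r(D^l)$
vertices of $\tau$ have $\eta<l$, so at least $r(D^l)+1$ vertices have
$\eta\ge l$. Summing over $l$, we get
\[
\sum_{v\text{ a vertex of }\tau}\eta(v)\ \ge
\sum_{l\,:\ \tau\subset\conv D^l}\bigl(r(D^l)+1\bigr).
\]
By concavity, the mean value of $\psi$ on $\tau$ is at least the mean of the
values of $\eta$ at the $n$ vertices of $\tau$. Using Lemma~\ref{chain} for the
last inequality, we obtain
\[
\nu(K^+)\ge\frac12\sum_{\tau\ne Q_m}\nu(\tau)\sum_{v}\eta(v)
\ge\sum_{l\ge1}\frac{r(D^l)+1}{2}\,\omega(D^l)
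\ge\frac1n\sum_{l\ge1}t(D^l).
\]
In other words,
\begin{equation}\label{outer}
\sum_{y\in S',\ |y|\ge3}\eta(y)\le n\,\nu(K^+).
\end{equation}
By \eqref{sum}, \eqref{inner} and \eqref{outer}, we have
$\#S-\#S'\le(n+1)\nu(K)-\nu(K^+)$. This is the required inequality, because
$\#S-\#S'=t(S)-t(S')+n+1$ and $\nu(K)=\omega(S)+1$.
\end{proof}

\begin{corollary}\label{lattice}
Every stable set $S\subset\ZZ^n$ satisfies $t(S)\le3(n+1)\omega(S)$. If
$\#S\ge\binom{37n}{n}$, then $t(S)\le(n+1)\omega(S)$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{chain} and
Proposition~\ref{induction}. For the second, it suffices to show that
$\nu(K^+)\ge t(S')$. We may assume that $t(S')>0$. Put $m=n-1\ge1$,
$P=\conv S'$ and $\omega'=\omega(S')$. By \eqref{cone} applied to $S'$ we have
$\omega'\ge\frac12$, that is, $1+\omega'\le3\omega'$.

There are fewer than $\binom{37n}{n}$ points $p\in\ZZ^n_{\ge0}$ with $|p|<36n$.
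Hence $36n\,\eps_1\in S$. For $0\le\xi\le1$, the section of $K$ by the
hyperplane $p_1=36n\xi$ therefore contains $(1-\xi)P$. We have
\[
\nu\bigl((1-\xi)P\setminus Q_m\bigr)\ge(1-\xi)^m(1+\omega')-1
\ge\omega'-m\xi(1+\omega')\ge\omega'(1-3m\xi).
\]
It follows that
\[
\nu(K^+)\ge\frac n2\cdot36n\int_0^{1/(3m)}\omega'(1-3m\xi)\,d\xi
=\frac{3n^2}{m}\,\omega'\ge3n\omega' .
\]
Finally, $3n\omega'\ge t(S')$ by the first assertion.
\end{proof}

We return to the variety $X$ and the notation of \S\,3.

\begin{lemma}\label{bridge}
The set $S=\Gamma_1\cup(Q_n\cap\ZZ^n)$ is stable, and
\[
\#S\ge N+1,\qquad t(S)\ge e-\binom{n+1}{2},\qquad
\omega(S)\le\frac d\delta-1 .
\]
\end{lemma}

\begin{proof}
The set $\Gamma_1$ consists of the exponents of the initial monomials of the
non-zero forms in the spaces $F(1,l)$, $l\ge0$. Only finitely many of these
spaces are non-zero. By Theorem~\ref{galligo}, the set $\Gamma_1$ is closed under
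the moves $p\mapsto p-\eps_j+\eps_i$. If the initial monomial of a form $G$ is
$u_jM$, then the initial monomial of $\partial G/\partial u_j$ is $M$. Hence
Proposition~\ref{cartan} shows that $\Gamma_1$ is closed under the moves
$p\mapsto p-\eps_j$. Thus $S$ is stable. The first two inequalities follow from
$\#\Gamma_1=N+1=e+n+1$.

Let $\Delta_0\subset\Delta$ be the convex hull of $\Gamma_1$ and the points
$a_1\eps_1,\dots,a_n\eps_n$. Replacing a coordinate by zero preserves this finite
set, and hence preserves $\Delta_0$. By convexity, if $p\in\Delta_0$, then the
box $\prod[0,p_i]$ lies in $\Delta_0$.

Let $\Phi$ be the diagonal linear map with entries $2/a_i\ge1$. For
$p\in\Gamma_1$, the point $\Phi^{-1}(p)$ lies in the box $\prod[0,p_i]$. Hence
$\Phi(\Delta_0)$ contains $\Gamma_1$. It also contains the points
$2\eps_i=\Phi(a_i\eps_i)$, and therefore it contains $\conv S$. Since
$\det\Phi=2^n/\delta$, the inequality \eqref{volume} gives
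\[
1+\omega(S)\le\nu\bigl(\Phi(\Delta_0)\bigr)
=\frac{n!\,\vol(\Delta_0)}{\delta}\le\frac d\delta .
\qedhere
\]
\end{proof}

If $\lambda=n$, then Theorem~\ref{B} follows from Lemma~\ref{bridge},
Corollary~\ref{lattice} and \eqref{deltak}.

Suppose that $\lambda<n$. Let $\Pi\subset\PP^N$ be a general linear subspace of
codimension $n-\lambda$, and put $Y=X\cap\Pi$. Since $\lambda\ge1$, the variety
$Y$ is irreducible and non-degenerate in $\Pi$. It has dimension $\lambda$,
codimension $e$ in $\Pi$ and degree $d$.

The pairs $(x,\Pi)$ with $x\in X\cap\Pi$ form an irreducible variety. Thus
choosing a general point of $Y$ amounts to choosing a general point $x\in X$ and
a general subspace $\Pi$ through it. Near such a point the hypersurfaces that
isolate $X$ cut out $X$ set-theoretically, so their restrictions to $\Pi$ isolate
$Y$. Moreover, $\Pi$ meets the $(n-\lambda)$-dimensional cone $C_x$ only at $x$.
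Hence $Y$ is not covered by lines, and the previous case applies to $Y$. This
completes the proof of Theorem~\ref{B}.

\section{Sharpness and quadrics through canonical models}

We first give the examples mentioned in the introduction and then prove
Proposition~\ref{C}. We use the following standard fact
(see~\cite[II.3]{Ko}). A general member $\ell$ of a covering family of rational
curves on a smooth projective variety $V$ is free. In particular,
$-K_V\cdot\ell\ge2$, and the deformations of $\ell$ through a general point form
a family of dimension $-K_V\cdot\ell-2$.

\begin{example}\label{ci}
Let $X$ be a smooth complete intersection of type $(d_1,\dots,d_c)$ with
$n\ge\sigma=\sum(d_i-1)$. Then $-K_X\cdot\ell=n+1-\sigma$ for a line $\ell$, so
$\lambda(X)\ge\sigma$. Since $d=d_1\cdots d_c$, equality holds in part~1) of
Theorem~\ref{A}. If all the $d_i$ are equal to $k$, then equality also holds in
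part~2).
\end{example}

\begin{example}\label{ver}
Let $V\subset\PP^{\lambda+b-1}$ be a possibly singular rational normal scroll of
dimension $\lambda$ and degree $b\ge1$, where $V=\PP^\lambda$ for $b=1$. Its
ideal is generated by quadrics, and its Hilbert series is
$(1+(b-1)z)/(1-z)^{\lambda+1}$ (see~\cite{EH}). Let $X_0$ be the second Veronese
image of $V$, regarded as a subvariety of its linear span. Then $X_0$ is a linear
section of a Veronese variety, and hence an intersection of quadrics. It contains
no lines, and
\[
d=2^\lambda b,\qquad e=\binom{\lambda+1}{2}+(\lambda+1)(b-1).
\]
For $b\ge\lambda$ one can choose $X_0$ to be smooth. A cone $X$ over $X_0$ of any
dimension $n\ge\lambda$ has the same $d$ and $e$, is an intersection of quadrics,
and has $\lambda(X)=\lambda$. Thus equality holds in \eqref{main} with $k=2$.
For $n=\lambda$ this gives the last assertion of Corollary~\ref{quad}.
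\end{example}

\begin{example}\label{v3}
The third Veronese image of $\PP^3$ is an intersection of quadrics without lines.
It has $d=27$ and $N=19$, while the right-hand side of \eqref{quadbound}
equals~$28$.
\end{example}

\begin{example}\label{prod}
Let $n,k\ge2$ and $c=\lceil\frac{n-1}{k-1}\rceil$. Let $V\subset\PP^{n+c-1}$ be a
smooth complete intersection of $c$ hypersurfaces of degree $k$. Lines on $V$
have anticanonical degree $n-c(k-1)\le1$, so they do not cover $V$. Embed
$X=V\times\PP^1$ by $\OO(1,b)$ with $b\ge2$. Then $X$ is not covered by lines. It
is cut out on the scroll $\PP^{n+c-1}\times\PP^1$ by hypersurfaces of degree $k$,
and
\[
d=nk^cb,\qquad N+1=(n+c)(b+1).
\]

Let $\gamma(n,k)$ be the lower limit of $d/e$ as $e\to\infty$, taken over all
$n$-folds that are isolated by hypersurfaces of degree at most $k$ and are not
covered by lines. Theorem~\ref{B} and these varieties give
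\[
\frac{k^{n/(k-1)}}{n+1}\le\gamma(n,k)\le\frac{nk^c}{n+c}.
\]
Hence $\gamma(n,k)^{1/n}\to k^{1/(k-1)}$ as $n\to\infty$ for every fixed $k$. By
Example~\ref{ver} we have $\gamma(n,2)=\frac{2^n}{n+1}$. On the other hand,
$\gamma(n,n)\le\frac{n^2}{n+1}<n$.
\end{example}

\begin{example}\label{canon}
Let $n,b\ge2$, and let $X\subset\PP^1\times\PP^{2n}$ be a smooth complete
intersection of $n+1$ divisors of bidegree $(b,2)$. By adjunction,
$\OO_X(K_X)=\OO_X(\beta,1)$, where $\beta=(n+1)b-2$. The Koszul resolution of
this sheaf is built from the sheaves $\OO(\beta-ib,1-2i)$ with $0\le i\le n+1$.
For $1\le i\le n$ they have no cohomology, and for $i=n+1$ only $H^{2n+1}$ is
non-zero. Hence
$H^0(X,K_X)=H^0\bigl(\PP^1\times\PP^{2n},\OO(\beta,1)\bigr)$. It follows that
$K_X$ is very ample and
\[
p_g=(2n+1)(\beta+1),\qquad
K_X^n=2^{n+1}n\beta+2^n(n+1)b=2^n(p_g-2n+1).
\]
The canonical image lies on the scroll $\PP^1\times\PP^{2n}$, which is
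projectively normal and is an intersection of quadrics. Since $2\beta\ge b$, the
variety $X$ is cut out on this scroll by quadrics. For $n=2$ these surfaces lie
on Reid's line $K^2=4p_g-12$.
\end{example}

\begin{lemma}\label{fano}
An anticanonically embedded Fano variety $X$ with canonical Gorenstein
singularities is not covered by lines.
\end{lemma}

\begin{proof}
Let $\pi\colon V\to X$ be a resolution of singularities. Then
$K_V\sim\pi^*K_X+E$ with $E$ effective. Suppose that $X$ is covered by lines, and
let $\ell\subset V$ be the strict transform of a general line in a covering
family. Then $-K_V\cdot\ell=1-E\cdot\ell\le1$. This is impossible because $\ell$
is free.
\end{proof}

Let $X$ be as in part~1) of Proposition~\ref{C}. Then $\lambda(X)=n$, either
because $X$ is not uniruled or by Lemma~\ref{fano}. By Theorem~\ref{A} and
Corollary~\ref{quad}, the variety $X$ is not isolated by quadrics. Hence it is
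properly contained in an irreducible component $Y$ of the intersection of all
quadrics through $X$, where $Y=\PP^N$ if there are no such quadrics.

In part~2), the varieties that define $\rho_n$ are not uniruled, and they have
$d=K^n$ and $N+1=p_g$. Therefore Corollary~\ref{quad} gives
$\rho_n\ge\frac{2^n}{n+1}$. Example~\ref{canon} with $b\to\infty$ gives
$\rho_n\le2^n$. This completes the proof of Proposition~\ref{C}.

\end{document}
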